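# Randomized benchmarking with random quantum circuits of logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear cross-entropy benchmarking (XEB) reports the rate at which a signal from random quantum circuits decays with their depth. Under general gate-dependent noise, this decay is known to be a single exponential only once the depth is linear in the number $n$ of qubits. At a constant error per layer, the signal is exponentially small by then. Heinrich, Kliesch and Roth asked whether logarithmic depth suffices, as it does without noise, or whether adversarial noise can prevent this. We show that for Clifford circuits, their noise assumption alone implies a single exponential decay as soon as the noiseless circuit anticoncentrates. For brickwork circuits this gives depth $O(\log n)$, which is optimal. For arbitrary gates, we obtain the same scaling if the dependence of the noise on the gates is bounded, which covers local coherent and non-unital errors with crosstalk. For Haar-random gates and unrestricted gate dependence, an additional constant diamond-norm bound gives depth $O(\sqrt n)$. As a consequence, the decay rate of Clifford XEB can be estimated from polynomially many samples at a constant error per layer.

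## I. Introduction

Scalable benchmarks of quantum computers are built from random circuits of local gates. One runs circuits of increasing depth, fits an exponential to an averaged signal, and reads the decay rate as an error per layer. Linear cross-entropy benchmarking (XEB) [3] is the best-known example. It is an instance of *filtered randomized benchmarking* (RB) [1, 2], in which classical post-processing replaces the inversion of the circuit.

The fit is justified only after the circuit has mixed, since shorter circuits produce transients that bias the estimate. The length of this mixing phase decides whether the protocol is useful. If it is too long, no signal is left when it ends.

Heinrich, Kliesch and Roth (HKR) [1] bounded this length for arbitrary gate-dependent Markovian noise. They assume that the averaged error of a layer is smaller than a quarter of the spectral gap of the circuit. The XEB signal at depth $m$ is then $AI^m$, up to a correction that decays exponentially in $m$ but has a prefactor of order $2^{3n/2}$. This gives a linear depth, whereas logarithmic depth suffices without noise. HKR left open whether their assumption admits noise that makes the linear depth necessary.

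In this work, we show that no such noise exists for Clifford circuits. We also reduce the depth for universal gates, under either of two additional conditions.

The exponential prefactor is the product of the Hilbert–Schmidt norms of two boundary vectors, which describe the preparation and the measurement. We absorb the first and last few *noisy* layers into these vectors. Bessel's inequality then bounds the norm of their main part in terms of the *noiseless* circuit alone, however the noise depends on the gates. For Clifford circuits, the remainder is controlled by counting Pauli paths.

*Prior and related work.* The transfer-operator description of RB with gate-dependent noise was developed in Refs. [2, 4, 5]. For XEB with local circuits, the guarantees of Refs. [1, 6, 7] need at least linear depth. Logarithmic depth is known without noise [8, 9]. HKR observed that for gate-independent local noise it follows from Ref. [10]; see also Refs. [11, 12].

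The closest recent work is that of Köhne *et al.* [13], who shorten the mixing phase by changing the filter function. Their trace filter has no transient in the absence of noise. Its analysis assumes that the noise respects a local Clifford symmetry, and its variance grows exponentially with $n$. Binary RB [14] changes the experiment instead. Polloreno *et al.* [15] express the decay parameter through elementary error rates, which complements our results.

Several of our tools are standard. The Markov chain on Pauli operators is that of Ref. [16], and Pauli paths are used in Ref. [17]. Separating a warm start from a small exceptional part is a familiar device for Markov chains [18]. That anticoncentration controls other noiseless second moments is shown in Ref. [19]. For higher moments of brickwork circuits, we rely on a theorem of Li [20].

*Outline.* Section II describes the protocol and Sec. III summarizes the results. After the preliminaries in Sec. IV, we state and prove the results in Sec. V and conclude in Sec. VI. The appendices contain a perturbation lemma and the noiseless estimates for brickwork circuits.

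## II. The filtered randomized benchmarking protocol

Consider $n$ qubits and let $d=2^n$, $E_x=|x\rangle\langle x|$ and $\rho=E_0$. A probability measure $\nu$ on $\mathrm U(d)$ describes one layer of the circuit.

**(I) Data acquisition.** Prepare $\rho$, apply independent layers $g_1,\dots,g_m\sim\nu$, and record the outcome $x$ of a computational basis measurement.

**(II) Post-processing.** With $U=g_m\cdots g_1$, average the filter function
$$f(x,U)=d\,|\langle x|U|0\rangle|^2-1$$
over independent runs to obtain $\hat F(m)$.

The ideal layer is the channel $\omega(g)=g(\cdot)g^\dagger$. The device instead applies a completely positive, trace non-increasing map $\phi(g)$, which may depend on $g$ in any measurable way. It prepares an arbitrary state $\tilde\rho$ and measures arbitrary effects $\tilde E_x\ge0$ with $\sum_x\tilde E_x\le\mathbb 1$. A run without an outcome scores zero. The expected signal is
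$$F(m)=\mathbb E\sum_x\tilde p(x)f(x,U),\qquad \tilde p(x)=\operatorname{tr}\big[\tilde E_x\,\phi(g_m)\cdots\phi(g_1)(\tilde\rho)\big].$$
This is $d/(d+1)$ times the signal that HKR obtain by filtering onto the adjoint representation. If the noise depends on how a layer is compiled, we replace $\phi(g)$ by its conditional average.

## III. Overview of results

We consider layers that are invariant under multiplication by Pauli operators, as brickwork layers are. Two properties of the noiseless circuit enter: its spectral gap $\Delta$, and a depth $2k_0$ at which it anticoncentrates.

**Theorem** (informal). *For Clifford circuits and any noise that satisfies the assumption of HKR,*
$$|F(m)-AI^m|\le O(\Delta^{-2})\,(1-\Delta/3)^{m-2k_0}.$$
*Here, $I\ge1-\Delta/4$ is the decay parameter of HKR, and it does not depend on state preparation and measurement (SPAM) errors.*

The table lists sufficient depths for brickwork circuits at constant accuracy. In each row, the previous guarantee is $O(n)$.

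| Two-qubit gates | Assumption besides that of HKR | Depth |
|---|---|---|
| Clifford | none | $O(\log n)$ |
| Haar | bounded gate dependence, e.g. local noise with crosstalk | $O(\log n)$ |
| Haar | diamond-norm error at most $1/4$ per layer | $O(\sqrt n)$ |

For Haar-random gates and the assumption of HKR alone, we reach logarithmic depth only with a modified filter function (Corollary 3). We do not settle that case for the standard filter.

## IV. Preliminaries

### A. Operators and transfer operators

Let $V$ be the space of operators on $\mathbb C^d$ with the Hilbert–Schmidt inner product $\langle\cdot,\cdot\rangle$, and let $V_0$ be its traceless subspace. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the trace, Hilbert–Schmidt and spectral norms. We write $\Phi\preceq\Psi$ if $\Psi-\Phi$ is completely positive.

On $V_0\otimes V$, define
$$T=\mathbb E_g[\omega(g)\otimes\phi(g)],\qquad T_0=\mathbb E_g[\omega(g)\otimes\omega(g)].$$
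The Haar-random version of $T_0$ is an orthogonal projector $\Pi$ of rank one, and $\Pi T_0=T_0\Pi=\Pi$. Independence of the layers gives
$$F(m)=\langle L,T^mR\rangle,\qquad L=\sum_x(dE_x-\mathbb 1)\otimes\tilde E_x,\qquad R=(\rho-\mathbb 1/d)\otimes\tilde\rho. \tag{1}$$

### B. Pauli weights and anticoncentration

Let $\mathcal P$ be the set of the $d^2$ Hermitian Pauli strings, and let $\mathcal P_*=\mathcal P\setminus\{\mathbb 1\}$. Let $\mathcal Z\subset\mathcal P_*$ contain the $d-1$ diagonal ones.

We call $\nu$ *Pauli-invariant* if the law of $\omega(g)$ is unchanged when $g$ is multiplied by a Pauli operator from either side. The average of $\omega(S)\otimes\omega(S)$ over $S\in\mathcal P$ is the orthogonal projector $\mathcal D$ onto the span of the operators $P\otimes P$. Pauli invariance therefore gives
$$T_0=\mathcal DT_0\mathcal D,\qquad T_0(P\otimes P)=\sum_{Q\in\mathcal P_*}M_{QP}\,Q\otimes Q, \tag{2}$$
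where $M_{QP}=\mathbb E\,[\operatorname{tr}(QgPg^\dagger)/d]^2$ is a doubly stochastic matrix on $\mathcal P_*$.

With $1_{\mathcal Z}$ the indicator vector of $\mathcal Z$, put
$$w_k=M^k1_{\mathcal Z},\qquad v_k=(M^{\mathsf T})^k1_{\mathcal Z},\qquad u=\frac1{d+1}.$$
The entries of both vectors have mean $u$. We measure their distance from equilibrium by
$$\eta_k=\max\{\|w_k-u\|_2,\ \|v_k-u\|_2\},$$
and we let $k_0\ge1$ be any integer with $\eta_{k_0}\le1$.

This is an anticoncentration condition. Let $U$ and $U'$ be independent circuits of $k$ layers, and let $p$ be the output distribution of $U'^\dagger U$. By Eq. (2),
$$d\,\mathbb E\sum_xp(x)^2=1+\|w_k\|_2^2=\frac{2d}{d+1}+\|w_k-u\|_2^2. \tag{3}$$
The same holds for $v_k$ and the circuit $UU'^\dagger$.

Finally, let $\xi=U(\rho-\mathbb 1/d)U^\dagger$ and $\xi'=U^\dagger(E_x-\mathbb 1/d)U$, where $x$ is uniformly random. For $k\ge1$ and $P,P'\in\mathcal P_*$, Eq. (2) yields
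$$\mathbb E[\operatorname{tr}(P\xi)\operatorname{tr}(P'\xi)]=\delta_{PP'}w_k(P),\qquad \mathbb E[\operatorname{tr}(P\xi')\operatorname{tr}(P'\xi')]=\delta_{PP'}v_k(P). \tag{4}$$

## V. Results

### A. Setting and noise model

Throughout, $\nu$ is Pauli-invariant, and there are $\Delta\in(0,1]$ and $\delta\ge 0$ with
$$\|T_0-\Pi\|_\infty\le1-\Delta,\qquad \|T-T_0\|_\infty\le\delta\le\Delta/4. \tag{A}$$
Up to vectorization and transposition, $T$ is the Fourier transform $\widehat{\phi\nu}[\omega_{\rm ad}]$ of Ref. [1]. Thus, (A) is the assumption of HKR, with the endpoint $\delta=\Delta/4$ included. It constrains only an average over the layers, so an individual $\phi(g)$ can be far from $\omega(g)$.

The matrix $M$ is a restriction of $T_0$, so (A) implies
$$\eta_{k+j}\le(1-\Delta)^j\eta_k. \tag{5}$$
The following standard consequence of (A) is proved in App. A.

**Lemma 1.** *$T$ has an algebraically simple eigenvalue $I\in[1-\delta,1]$, and all other eigenvalues have modulus at most $1-\Delta+\delta$. Let $\Pi_I$ be the spectral projector of $I$. Let $1-\Delta+\delta<r\le1-\Delta/2$ and $s=r-1+\Delta-\delta$. Then $\|(z-T)^{-1}\|_\infty\le1/s$ for $|z|=r$, and for all $j\ge0$,*
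$$T^j-I^j\Pi_I=\frac1{2\pi i}\oint_{|z|=r}z^j(z-T)^{-1}\,dz. \tag{6}$$
*In particular,*
$$\|T^j-I^j\Pi_I\|_\infty\le r^j/s,\qquad \|T^{j+1}-IT^j\|_\infty\le2r^j/s. \tag{7}$$

We set $A=\langle L,\Pi_IR\rangle=\lim_{m\to\infty}F(m)/I^m$.

### B. A dimension-free bound on the boundary vectors

Inserting Eq. (7) directly into Eq. (1) costs the factor $\|L\|_2\|R\|_2\approx d^{3/2}$. To avoid it, we define the exceptional sets
$$B_k=\{P\in\mathcal P_*: w_k(P)>2u\},\qquad B_k'=\{P\in\mathcal P_*: v_k(P)>2u\}.$$
Let $\mathcal H_k$ and $\mathcal H_k'$ project onto the spans of $\mathcal P_*\setminus B_k$ and $\mathcal P_*\setminus B'_k$, respectively, and put
$$R_k=(\mathcal H_k\otimes\mathrm{id})\,T^kR,\qquad L_k=(\mathcal H_k'\otimes\mathrm{id})\,T^{\dagger k}L.$$

**Lemma 2.** *For all $k\ge1$, all gate noise and all SPAM errors, $\|L_k\|_2\,\|R_k\|_2\le2$.*

*Proof.* Let $X$ and $Y$ be random operators with an arbitrary joint distribution. Suppose that $\mathbb E|\langle e,X\rangle|^2\le\lambda$ for all unit vectors $e\in V$. For a scalar random variable $y$, the Cauchy–Schwarz inequality gives
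$$\|\mathbb E[yX]\|_2^2=\sup_e\big|\mathbb E[y\langle e,X\rangle]\big|^2\le\lambda\,\mathbb E|y|^2.$$
Summing over the components of $Y$ in an orthonormal basis gives a form of Bessel's inequality,
$$\|\mathbb E[X\otimes Y]\|_2^2\le\lambda\,\mathbb E\|Y\|_2^2. \tag{8}$$
By Eq. (4), both $X=\mathcal H_k\xi$ and $X=\mathcal H'_k\xi'$ satisfy the hypothesis with $\lambda=2u/d$.

We have $R_k=\mathbb E[\mathcal H_k\xi\otimes\sigma]$, where $\sigma$ is the noisy state after $k$ layers. Since $\|\sigma\|_2\le1$, we obtain $\|R_k\|_2^2\le2u/d$.

Similarly, $L_k=d^2\,\mathbb E[\mathcal H'_k\xi'\otimes G_x]$, where $G_x=\phi(g_1)^\dagger\cdots\phi(g_k)^\dagger(\tilde E_x)$. For every circuit, $G_x\ge0$ and $\sum_xG_x\le\mathbb 1$. Hence $d^{-1}\sum_x\operatorname{tr}G_x^2\le d^{-1}\sum_x\operatorname{tr}G_x\le1$, and so $\|L_k\|_2^2\le2ud^3$. The product of the two norms is at most $2ud<2$. ∎

The projections can be applied in post-processing. For $m\ge2k$, write $U=U_3U_2U_1$, where $U_1$ and $U_3$ have $k$ layers each, and define
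$$f_k=d\operatorname{tr}\big[E_x\,\omega(U_3)\,\mathcal H'_k\,\omega(U_2)\,\mathcal H_k\,\omega(U_1)(\rho)\big].$$
The expected signal of this filter function is $F_k(m)=\langle L_k,T^{m-2k}R_k\rangle$. Lemma 2 and Eq. (7) with $r=1-\Delta/2$ give the following.

**Corollary 3.** *For arbitrary gates and $A_k=\langle L_k,\Pi_IR_k\rangle$,*
$$|F_k(m)-A_kI^{m-2k}|\le\frac8\Delta\,(1-\Delta/2)^{m-2k}.$$

The projections retain most of the signal. On $B_k$ we have $w_k\le2(w_k-u)$, so
$$\sum_{P\in B_k}w_k(P)\le\frac1{2u}\sum_{P\in B_k}w_k(P)^2\le2\eta_k^2(d+1),$$
and likewise for $v_k$. Without noise, $A_k=(d^2-1)^{-1}\sum_{P\notin B_k}w_k(P)\sum_{P\notin B'_k}v_k(P)$, which equals $\frac{d-1}{d+1}-O(\eta_k^2)$.

For non-Clifford gates, we have no bound on the variance of $f_k$. From now on, we use it only as a tool.

### C. Signal guarantee for Clifford circuits

**Theorem 4.** *Let $\nu$ be supported on Clifford unitaries, and assume (A). Then, for all $m\ge2k_0$,*
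$$|F(m+1)-I\,F(m)|\le\frac{132}{\Delta}\,(1-\Delta/3)^{m-2k_0}, \tag{9}$$
$$|F(m)-AI^m|\le\frac{1600}{\Delta^2}\,(1-\Delta/3)^{m-2k_0}. \tag{10}$$

#### 1. Discussion

The number of qubits enters only through $\Delta$ and $k_0$, which are properties of the noiseless circuit. The noise may be coherent, non-unital, nonlocal and adapted to the gates.

Since $I\ge1-\Delta/4$, the correction decays faster than $I^m$, by a factor of at most $1-\Delta/12$ per layer. Therefore, a depth
$$m=O\big(k_0+\Delta^{-1}\log(2/\Delta\alpha)\big)$$
also ensures $|F(m)/I^m-A|\le\alpha$. The statement is thus not a consequence of the signal itself being small.

Pauli invariance can be dropped if every run starts from a uniformly random basis state $y$, with an arbitrary noisy version $\tilde\rho_y$, and the filter uses $y$ in place of $0$. Indeed, the average of $(E_y-\mathbb 1/d)^{\otimes2}$ lies in the span of the $P\otimes P$, which Clifford layers preserve. Hence Eqs. (4) and (5) still hold, and the terms in Eq. (11) below only change sign.

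#### 2. Proof of Theorem 4

*Step 1: exceptional paths.* For $Q\in\mathcal Z$, let $Q_j$ be the image of $Q$ under the first $j$ ideal layers. It is a Pauli operator up to a sign. Since $\rho-\mathbb 1/d=d^{-1}\sum_{Q\in\mathcal Z}Q$, we have
$$f(x,U)=\sum_{Q\in\mathcal Z}\langle x|Q_m|x\rangle. \tag{11}$$
A term has modulus one if $Q_m\in\pm\mathcal Z$ and vanishes otherwise. This modulus does not depend on $x$.

The filter $f_k$ is the same sum without the terms for which $Q_k\in\pm B_k$ or $Q_{m-k}\in\pm B'_k$. As $\sum_x\tilde p(x)\le1$, the difference of the signals is at most the expected number of omitted nonzero terms. Independence of the layers then gives
$$|F(m)-F_k(m)|\le\sum_{P\in B_k}w_k(P)\,v_{m-k}(P)+\sum_{P\in B'_k}w_{m-k}(P)\,v_k(P).$$
On $B_k$, we have $u<w_k-u$. It follows that
$$w_k\le2(w_k-u),\qquad v_{m-k}\le|v_{m-k}-u|+(w_k-u).$$
By Cauchy–Schwarz and Eq. (5), the first sum is at most $2(\eta_k\eta_{m-k}+\eta_k^2)\le4\eta_k^2$. The second sum is bounded in the same way. Thus, for any noise,
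$$|F(m)-F_k(m)|\le8\eta_k^2\qquad(m\ge2k). \tag{12}$$

*Step 2: consecutive depths.* We apply Eq. (12) at depths $m$ and $m+1$ with the same $k$. Take $r=1-2\Delta/3\ge1/3$ in Lemma 1, so that $s\ge\Delta/12$. Lemma 2 and Eq. (7) give
$$|F(m+1)-IF(m)|\le16\eta_k^2+\frac{48}{\Delta}\,r^{m-2k}.$$
Put $j=m-2k_0$ and choose $k=k_0+\lfloor j/4\rfloor$. Then $m-2k\ge j/2$. Moreover, Eq. (5) gives $\eta_k^2\le r^{2\lfloor j/4\rfloor}\le3^{3/2}r^{j/2}$. With $q=1-\Delta/3\ge\sqrt r$, the right-hand side is therefore at most $(84+48/\Delta)\,q^j$. This proves Eq. (9).

*Step 3: summation.* Since $F(m)/I^m\to A$, we can telescope:
$$|F(m)-AI^m|\le\sum_{i\ge0}I^{-i-1}\,|F(m+i+1)-IF(m+i)|\le\frac{132}{\Delta}\,\frac{q^{j}}{I-q}.$$
Equation (10) follows from $I-q\ge\Delta/12$. ∎

### D. Signal guarantees for arbitrary gates

For non-Clifford gates, the modulus of the exceptional terms depends on $x$, and noise adapted to the circuit could favor outcomes where they are large. We give two ways to control this effect. The first limits how strongly the noise depends on the gates.

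**Theorem 5.** *Assume (A). Suppose that there are $K\ge1$ and a unital channel $\mathcal N$, both independent of $g$, such that $\phi(g)\preceq K\,\mathcal N\omega(g)$ for all $g$. Then, for $m\ge2k_0$,*
$$|F(m)-AI^m|\le\frac{12}{\Delta}\,K^{2k_0}\,(1-\Delta/2)^{m-2k_0}.$$

The second allows any gate dependence and involves the largest ideal output probabilities. For a circuit $U$ of $k$ layers, let $\Gamma_k\ge1$ be such that, for all unit vectors $\tau$,
$$\mathbb E\max_x\big(d\,|\langle x|U|\tau\rangle|^2\big)^2\le\Gamma_k^2,\qquad \mathbb E\big(d\,|\langle\tau|U|0\rangle|^2\big)^2\le\Gamma_k^2. \tag{13}$$
Both bounds persist for longer circuits, because additional layers can be absorbed into $\tau$.

**Theorem 6.** *Assume (A) and $\|\phi(g)-\omega(g)\|_\diamond\le1/4$ for all $g$. Then, for $k\ge1$ and $m\ge2k$,*
$$|F(m)-AI^m|\le\frac{84}{\Delta}\,\Gamma_k^2\,(1-\Delta/2)^{m-2k}.$$

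#### 1. Examples of bounded gate dependence

Gate-independent unital noise has $K=1$, however it is correlated in space.

Next, consider local noise $\phi(g)=\mathcal E_J(g)\cdots\mathcal E_1(g)\,\omega(g)$. Each channel $\mathcal E_i(g)$ acts on a fixed set of at most $\ell$ qubits and may depend on the whole layer $g$. Suppose that $\|\mathcal E_i(g)-\mathrm{id}\|_\diamond\le\epsilon_i$ and $\sum_i\epsilon_i=\epsilon$.

The normalized Choi matrix of $\mathcal E_i(g)-\mathrm{id}$ is at most $\epsilon_i\mathbb 1$. Hence $\mathcal E_i(g)\preceq\mathrm{id}+4^\ell\epsilon_i\,\mathcal C_i$, where $\mathcal C_i$ completely depolarizes the support of $\mathcal E_i$. Comparing the trace and Hilbert–Schmidt norms on that support also gives $\|\mathcal E_i(g)-\mathrm{id}\|_\infty\le2^{\ell/2}\epsilon_i$. Composing these bounds, we may take
$$K=e^{4^\ell\epsilon},\qquad \delta=e^{2^{\ell/2}\epsilon}-1.$$
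For constant $\ell$ and $\Delta$, Theorem 5 therefore applies up to a constant total error $\epsilon$ per layer. This includes gate-dependent over-rotations, amplitude damping and crosstalk.

#### 2. Proof of Theorem 5

Let $\mathbf T$ and $\mathbf T_0$ be the extensions of $T$ and $T_0$ to $V\otimes V$. Then $0\preceq\mathbf T\preceq K\bar{\mathbf T}$, where $\bar{\mathbf T}=(\mathrm{id}\otimes\mathcal N)\mathbf T_0$.

The vector $T^kR$ is the orthogonal projection of $\mathbf T^k(\rho\otimes\tilde\rho)$ onto $V_0\otimes V$. Since $0\le X\le Y$ implies $\|X\|_2\le\|Y\|_2$, we obtain
$$\|T^kR\|_2\le K^k\,\|\bar{\mathbf T}^k(\rho\otimes\tilde\rho)\|_2.$$
We evaluate the right-hand side with Eq. (2). In the expansion of $\mathcal D(\rho\otimes\tilde\rho)$ in the operators $d^{-2}P\otimes P$, the coefficients are supported on $\mathcal Z\cup\{\mathbb 1\}$ and have modulus at most one. The map $\mathcal D(\mathrm{id}\otimes\mathcal N)\mathcal D$ multiplies the coefficient of $P\otimes P$ by $\operatorname{tr}[P\mathcal N(P)]/d\in[-1,1]$. As $M$ has nonnegative entries,
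$$\bar{\mathbf T}^k(\rho\otimes\tilde\rho)=(\mathrm{id}\otimes\mathcal N)\Big(d^{-2}\sum_{P\in\mathcal P}c_P\,P\otimes P\Big),$$
with $|c_{\mathbb 1}|\le1$ and $|c_P|\le w_k(P)$ for $P\in\mathcal P_*$. Unital channels contract the Hilbert–Schmidt norm [21, Thm. 4.27]. With Eq. (3), we get $\|T^{k_0}R\|_2\le\sqrt3\,K^{k_0}/d$.

The vector $L$ is the projection onto $V_0\otimes V$ of the positive operator
$$d\sum_xE_x\otimes\tilde E_x=\sum_{Q\in\mathcal Z\cup\{\mathbb 1\}}Q\otimes\tilde Q,\qquad \tilde Q=\sum_x\langle x|Q|x\rangle\,\tilde E_x. \tag{14}$$
Since $\|\mathcal N^\dagger(\tilde Q)\|_\infty\le1$, the same argument for the adjoint maps gives $\|T^{\dagger k_0}L\|_2\le\sqrt3\,K^{k_0}d$.

Finally, with $j=m-2k_0$,
$$F(m)-AI^m=\big\langle T^{\dagger k_0}L,\ (T^j-I^j\Pi_I)\,T^{k_0}R\big\rangle.$$
The claim follows from Eq. (7) with $r=1-\Delta/2$ and $s\ge\Delta/4$. ∎

#### 3. Proof of Theorem 6

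Put $W=T-T_0$ and $\Gamma=\Gamma_k$. We first show that, for all $j\ge0$,
$$\|\mathcal DW^jT^kR\|_2\le4^{-j}\,\Gamma/d, \tag{15}$$
$$\|\mathcal DW^{\dagger j}T^{\dagger k}L\|_2\le4^{-j}\,\Gamma d, \tag{16}$$
$$|\langle L,T^kW^jT^kR\rangle|\le4^{-j}\,\Gamma. \tag{17}$$

For Hermitian operators $\psi$ and $\sigma$, orthogonality of the Pauli characters gives
$$Y(\psi,\sigma):=\sum_{P\in\mathcal P}\operatorname{tr}(P\psi)^2\operatorname{tr}(P\sigma)^2=\frac1{d^2}\sum_{S\in\mathcal P}\big[d\operatorname{tr}(\psi S\sigma S)\big]^2. \tag{18}$$
Let $\mathsf m$ be a positive measure of total mass $|\mathsf m|$ on such pairs, with $\|\sigma\|_1\le1$. Then
$$\sum_{P}\Big(\int\operatorname{tr}(P\psi)\operatorname{tr}(P\sigma)\,d\mathsf m\Big)^2\le|\mathsf m|\,\sup_{\tau\ \mathrm{pure}}\int Y(\psi,\tau)\,d\mathsf m. \tag{19}$$
To see this, apply Cauchy–Schwarz to each integral. The left-hand side is then at most $\iint Y(\psi,\sigma)$, with $\psi$ and $\sigma$ integrated independently. The integral over $\psi$ is convex and even in $\sigma$, so its maximum on the trace-norm unit ball is attained at a pure state.

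*Proof of Eq. (15).* We have $W^jT^kR=4^{-j}\,\mathbb E[(\psi-\mathbb 1/d)\otimes\sigma]$. Here $\psi$ is the ideal state after $k+j$ layers, and $\|\sigma\|_1\le1$ by the diamond-norm assumption. The component along the unit vector $P\otimes P/d$ is $4^{-j}d^{-1}\mathbb E[\operatorname{tr}(P\psi)\operatorname{tr}(P\sigma)]$. Now use Eqs. (19) and (18) and the second bound in Eq. (13).

*Proof of Eq. (16).* We have
$$W^{\dagger j}T^{\dagger k}L=\mathbb E\sum_x(d\psi_x-\mathbb 1)\otimes G_x,\qquad \psi_x=U^\dagger E_xU,\qquad G_x=\Theta^\dagger(\tilde E_x).$$
Here $\Theta$ consists of $j$ maps $\phi(g_i)-\omega(g_i)$ followed by $k$ noisy layers. Applying $\Theta$ and the measurement to half of a maximally entangled state shows that
$$\sum_x\|G_x\|_1\le d\,\|\Theta\|_\diamond\le4^{-j}d.$$
The component along $P\otimes P/d$ is $\mathbb E\sum_x\operatorname{tr}(P\psi_x)\operatorname{tr}(PG_x)$. We apply Eq. (19) to the pairs $(\psi_x,G_x/\|G_x\|_1)$, weighted by $\|G_x\|_1$. The squared norm is then at most
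$$(4^{-j}d)^2\,\sup_\tau\mathbb E\max_xY(\psi_x,\tau).$$
By Eq. (18) and the first bound in Eq. (13), the supremum is at most $\Gamma^2$.

*Proof of Eq. (17).* The left-hand side is the expectation of $f$ against signed weights on $x$ whose $\ell_1$ norm is at most $4^{-j}$. Moreover, $\max_x|f(x,U)|\le d\max_x|\langle x|U|0\rangle|^2$, which has expectation at most $\Gamma$.

To finish, let $|z|=r=1-\Delta/2\ge1/2$. As $\|W\|_\infty\le1/4$, the series $\mathcal G=(z-W)^{-1}=\sum_jz^{-j-1}W^j$ converges. Using the resolvent identity twice gives
$$(z-T)^{-1}=\mathcal G+\mathcal G\,\big[T_0+T_0(z-T)^{-1}T_0\big]\,\mathcal G.$$
By Eq. (2), the bracket is unchanged when multiplied by $\mathcal D$ from either side. By Lemma 1, its norm is at most $1+4/\Delta$. Since $\sum_jr^{-j-1}4^{-j}\le4$, Eqs. (15)–(17) imply
$$\big|\langle L,T^k(z-T)^{-1}T^kR\rangle\big|\le4\Gamma+16\Gamma^2(1+4/\Delta)\le84\,\Gamma^2/\Delta.$$
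Equation (6) with $j=m-2k$ completes the proof. ∎

### E. Application to brickwork circuits

Let $n\ge4$ be even. A brickwork layer consists of two sublayers. The first applies independent gates to the pairs $(1,2),(3,4),\dots,(n-1,n)$, and the second to $(2,3),\dots,(n-2,n-1)$. The gates are either Haar-random or uniformly random two-qubit Clifford unitaries. Both ensembles are Pauli-invariant. Appendix B shows that we may take
$$\Delta=1/5,\qquad 2k_0\le2.25\ln n+3.5. \tag{20}$$

For higher moments, we use the following result of Li [20, Thm. 2]. For sufficiently large $n$ and $2\le t\le2^n$, the Haar-random brickwork circuit is a unitary $t$-design with relative error $1/2$ at depth $O(t+\log n)$. In particular, its $t$-fold twirl $\Phi_t$ satisfies $\Phi_t\preceq\frac32\Phi_t^{\rm Haar}$. From that depth on, all unit vectors $a,b$ obey
$$\mathbb E\big(d\,|\langle a|U|b\rangle|^2\big)^t\le2\,t!. \tag{21}$$

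**Corollary 7.** *Consider brickwork circuits with $\|T-T_0\|_\infty\le1/20$, and let $\alpha\in(0,1)$. Each of the following conditions ensures $|F(m)-AI^m|\le\alpha$.*

*(i) The gates are Clifford, and $m\ge2.25\ln n+15\ln(1/\alpha)+163$.*

*(ii) The noise is dominated as in Theorem 5, and $m\ge(2.25\ln n+3.5)(1+10\ln K)+10\ln(60/\alpha)$.*

*(iii) The gates are Haar-random, $\|\phi(g)-\omega(g)\|_\diamond\le1/4$ for all $g$, and $m\ge C(\sqrt n+\ln(1/\alpha))$. Here $C$ is an absolute constant and $n$ is sufficiently large.*

*Proof.* For (i) and (ii), insert Eq. (20) into Theorems 4 and 5. For (iii), bound the maximum in Eq. (13) by a sum of $t$-th powers. Jensen's inequality and Eq. (21) then allow the choice
$$\Gamma_k^2=(2d\,t!)^{2/t}\le t^2(2d)^{2/t}\qquad\text{at}\quad k=O(t+\log n).$$
Take $t=\lceil\sqrt n\rceil$ in Theorem 6. ∎

We have not optimized the constants. The logarithmic scaling in (i) and (ii) is optimal, because the noiseless signal is unbounded in $n$ at depth $o(\log n)$ [8].

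### F. Sampling complexity

A short mixing phase helps only if the signal can be resolved when it ends. For Clifford circuits, we bound both its variance and its size. Let $F_{\rm id}(m)$ be the noiseless signal, and let $\tilde Q$ be as in Eq. (14).

**Lemma 8.** *Let $\nu$ be supported on Clifford unitaries, and let $p(x)=|\langle x|U|0\rangle|^2$.*

*(i) For any noise, $\mathbb E\sum_x\tilde p(x)f(x,U)^2\le d^2\,\mathbb E\sum_xp(x)^3$.*

*(ii) Suppose that $\|\phi(g)-\omega(g)\|_\diamond\le\epsilon\le1/6$ for all $g$. Suppose also that $\operatorname{tr}(Q\tilde\rho)\ge1/2$ and $\|\tilde Q-Q\|_\infty\le1/4$ for all $Q\in\mathcal Z$. Then $F(m)\ge\frac14(1-2\epsilon)^mF_{\rm id}(m)$.*

*Proof.* (i) The distribution $p$ is uniform on its support. Therefore $f^2\le(d\max_xp(x))^2=d^2\sum_xp(x)^3$.

(ii) Write $g_i=S_ih_i$, where $S_i$ is a uniformly random Pauli operator independent of $h_i\sim\nu$. Condition on all $h_i$ and fix $Q\in\mathcal Z$. Define signed Pauli operators by $P_0=Q$ and $P_i=h_iP_{i-1}h_i^\dagger$.

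The term of Eq. (11) belonging to $Q$ vanishes unless $P_m\in\pm\mathcal Z$. In that case, it contributes $\operatorname{tr}(\tilde P_mX_m)$ to the signal, where
$$X_0=\tilde\rho,\qquad X_i=\mathbb E_S\big[\chi(S,P_i)\,\phi(Sh_i)(X_{i-1})\big],$$
and $\chi=\pm1$ is the commutation sign. Put $a_i=\operatorname{tr}(P_iX_i)$. With $\omega$ in place of $\phi$, the average over $S$ equals $a_{i-1}P_i/d$. Hence
$$\|X_i-a_{i-1}P_i/d\|_1\le\epsilon\,\|X_{i-1}\|_1.$$
If $\|X_{i-1}\|_1\le2a_{i-1}$, it follows that
$$a_i\ge(1-2\epsilon)a_{i-1},\qquad \|X_i\|_1\le(1+2\epsilon)a_{i-1}\le2a_i.$$
The premise holds initially, since $a_0\ge1/2$. By induction,
$$\operatorname{tr}(\tilde P_mX_m)\ge a_m-\tfrac14\|X_m\|_1\ge\tfrac14(1-2\epsilon)^m.$$
Without noise, the same term contributes one. Summing over $Q$ and averaging proves the claim. ∎

**Theorem 9.** *Consider Clifford brickwork circuits with $n$ sufficiently large and $\|T-T_0\|_\infty\le1/20$. Let the hypotheses of Lemma 8(ii) hold with $\epsilon\le1/60$, and let $\alpha\in(0,1)$. There is a depth $m=O(\log(n/\alpha))$ for which*
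$$N=O\big(\alpha^{-2}(n/\alpha)^{O(\epsilon)}\big)$$
*runs suffice to ensure $|\hat F(m+1)/\hat F(m)-I|\le\alpha$ with probability at least $2/3$.*

*Proof.* Take $m=\lceil c\ln(n/\alpha)\rceil$ with a sufficiently large absolute constant $c$. Then
$$F_{\rm id}(m)=\langle v_{k_0},M^{m-2k_0}w_{k_0}\rangle\ge\frac{d-1}{d+1}-(4/5)^{m-2k_0}\ge\frac12,$$
so $F(m)\ge\frac18(1-2\epsilon)^m$ by Lemma 8(ii). Equations (9) and (20) give
$$\Big|\frac{F(m+1)}{F(m)}-I\Big|\le5280\,(15/14)^{2k_0}(28/29)^m\le\frac\alpha2.$$

The two-qubit Clifford group is a unitary 3-design [22, 23], so Eq. (21) with $t=3$ also holds for Clifford bricks. By Lemma 8(i), a single run thus has variance at most $12$. By Chebyshev's inequality, $O(\alpha^{-2}F(m)^{-2})$ runs estimate both signals to within $\alpha F(m)/10$ with probability at least $2/3$. Such errors change the ratio by at most $\alpha/2$. Finally, $F(m)^{-2}=O\big((n/\alpha)^{O(\epsilon)}\big)$. ∎

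The filter function is efficiently computable for Clifford circuits, so the whole procedure takes polynomial time.

### G. Comparison to related works

In the normalization of Ref. [1], the correction to the XEB signal is bounded there by $O(d^{3/2})(1-\Delta+2\delta)^m$, provided that $\delta$ is bounded away from $\Delta/4$. Theorem 4 concerns the same data, filter function and decay parameter under the same noise assumption. It replaces $d^{3/2}$ by a factor that is polynomial in $n$ for brickwork circuits.

When $1-I$ is constant, the signal at linear depth is exponentially small, so a linear-depth guarantee does not yield a polynomial number of samples. Theorem 9 does. Its variance bound also needs neither the third-moment perturbation assumption nor the condition of non-malicious SPAM errors used in Ref. [1].

On the other hand, HKR treat arbitrary compact groups and representations, while we treat linear XEB. Their asymptotic rate is also faster than the one in Theorem 4, so their bound takes over at sufficiently large linear depth.

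The trace filter of Ref. [13] can be useful at depths below $k_0$, where our bounds say nothing. In turn, our results need no symmetry of the noise, and for Clifford circuits they keep the variance constant.

## VI. Conclusion

Under the assumption of Heinrich, Kliesch and Roth, gate-dependent noise cannot prolong the mixing phase of Clifford XEB beyond the order of the noiseless anticoncentration depth. For brickwork circuits, this lowers the guaranteed depth from linear to logarithmic. With additional constant bounds on the gate and SPAM errors, it gives a polynomial sampling complexity. Logarithmic depth also suffices for universal gates when the gate dependence of the noise is bounded.

For Haar-random gates and unrestricted gate dependence, we have reached only $O(\sqrt n)$, and only with a diamond-norm bound. Theorem 6 reduces the remaining step to a question about noiseless circuits: logarithmic depth would follow if $\Gamma_k$ is polynomial in $n$ for some $k=O(\log n)$. We leave this question open.

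## Appendix A: Matrix perturbation theory

We prove Lemma 1 by the usual resolvent method [24]. The operator $T_0$ is the orthogonal direct sum of $\Pi$ and an operator of norm at most $1-\Delta$. For $|z|>1-\Delta$ and $z\neq1$, therefore,
$$\|(z-T_0)^{-1}\|_\infty\le\max\Big\{\frac1{|z-1|},\ \frac1{|z|-1+\Delta}\Big\}.$$
On the circle $|z|=r\le1-\Delta/2$, the second entry is the larger one. A Neumann series then bounds the resolvent of $T_0+\theta(T-T_0)$ on this circle by $1/s$, for all $\theta\in[0,1]$.

Hence the number of eigenvalues outside the circle, counted with algebraic multiplicity, does not depend on $\theta$. It equals one at $\theta=0$. Call this eigenvalue $I$ at $\theta=1$. The displayed bound forces $|I-1|\le\delta$, since otherwise the Neumann series would converge at $z=I$. Letting $r$ decrease to $1-\Delta+\delta$ locates the other eigenvalues.

The operator $T$ preserves Hermiticity, so its spectrum is invariant under complex conjugation, and $I$ is real. It is a restriction of a completely positive, trace non-increasing map, so its powers are bounded, and $I\le1$.

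Equation (6) is the Cauchy integral formula for the part of the spectrum inside the circle. It gives the first bound in Eq. (7). Integrating $z^j(z-I)$ in place of $z^j$ gives the second. ∎

## Appendix B: Gap and anticoncentration of brickwork circuits

We prove Eq. (20) with the domain-wall method of Refs. [8, 25]. Second moments agree for Haar-random and Clifford gates.

Let $\mathbb F$ be the swap of two copies of a qubit, and identify a configuration in $\{\mathbb 1,\mathbb F\}^n$ with the corresponding tensor product. An averaged gate fixes $\mathbb 1\mathbb 1$ and $\mathbb F\mathbb F$. It maps both $\mathbb 1\mathbb F$ and $\mathbb F\mathbb 1$ to $\frac25(\mathbb 1\mathbb 1+\mathbb F\mathbb F)$.

Call a bond between unequal neighbors a *wall*. After any sublayer, all walls lie on bonds on which the next sublayer acts. Each wall then moves one step left or right, with weight $2/5$ for either choice. Two walls that meet annihilate, and a wall that leaves the chain disappears.

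*Spectral gap.* Let $M_1$ and $M_2$ be the averaged two-copy channels of the two sublayers. They are orthogonal projectors. The configurations that are constant on the gates of the first sublayer form a basis of the range of $M_1$.

In this basis, $M_1M_2$ is block-triangular with respect to the number of walls. The block without walls is the identity on the two Haar-invariant configurations. The block with $j\ge1$ walls is nonnegative and has column sums at most $(4/5)^{2j}$. Hence the positive operator $M_1M_2M_1$ has norm at most $16/25$ on the complement of the Haar-invariant space. This gives $\|T_0-\Pi\|_\infty\le4/5$.

*Collision probability.* Let $Z_D=d\,\mathbb E\sum_xp(x)^2$ for $D\ge2$ alternating sublayers, starting with either one. Twirling each input qubit does not change $Z_D$, and it turns $\rho^{\otimes2}$ into a uniform sum over all configurations. After the first sublayer, we have a uniform sum over the configurations that are constant on its gates.

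Every configuration has the same overlap with $\sum_xE_x^{\otimes2}$. Thus $Z_D$ equals a $D$-independent constant times the total weight of the trajectories through the remaining $D-1$ sublayers.

A trajectory is specified by the initial value at the first site and the paths of its walls, which start on at most $n/2$ bonds. Deleting the walls that survive to the end leaves a valid trajectory that ends without walls, and the weight factorizes. The contribution of trajectories ending without walls is non-decreasing in $D$. It is therefore at most $\lim_{D\to\infty}Z_D=2d/(d+1)$. The surviving paths from a given bond have total weight at most $(4/5)^{D-1}$. Hence
$$Z_D\le\frac{2d}{d+1}\Big(1+(4/5)^{D-1}\Big)^{n/2}.$$

The circuits $U'^\dagger U$ and $UU'^\dagger$ of Eq. (3) have $D=4k-1$ sublayers once the two middle ones are merged. It follows that
$$\eta_k^2\le2\Big[\exp\big(\tfrac n2(4/5)^{4k-2}\big)-1\Big].$$
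For $k_0=\lceil(3+\log_{5/4}n)/4\rceil$, the exponent is at most $2/5$, so $\eta_{k_0}\le1$. This choice satisfies $2k_0\le2.25\ln n+3.5$. ∎
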